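# A short proof that five-dimensional drums can have linear width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Gupta, Racanière, Swirszcz, Wagner, Weber and Williamson constructed 5-dimensional drums (prismatoids) $D_k$ with $16k+24$ vertices and width at least $k+5$. We prove this bound, for the same polytopes, with one elementary lemma and a count of vertices. We also show that the width is exactly $k+5$, and we make explicit an inequality on the parameters that the original proof uses tacitly.

## 1. Introduction

A *drum*, or *prismatoid*, is a polytope with two parallel facets, its *bases*, that contain all its vertices. The other facets are *side facets*. Two facets are *adjacent* if they share a ridge. The *width* is the least number of steps between adjacent facets needed to go from one base to the other.

**Known results.** Santos [S] showed that a drum whose width exceeds its dimension yields a counterexample to the Hirsch conjecture, and he found one in dimension 5. There is none in dimension 4 [SST]. Matschke, Santos and Weibel [MSW] constructed 5-dimensional drums with $n$ vertices and width $\Omega(\sqrt n)$. They also proved the upper bound $n/3+3$ and asked whether linear growth is possible.

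Davies et al. [D, Theorem 1.1] answered this question: their drums $D_k$ have $16k+24$ vertices and width at least $k+5$. The recent account in [CW] cites [D] for linear growth, and I know of no other proof.

The proof in [D] lists all facets of a base and their adjacencies, and solves a linear program for each type of facet. It then analyses the ridges of the base and bounds distances in a product of two quotients of face graphs.

**What is new.** Sections 3 and 4 prove the same bound for the same drums. They use no list of the facets of a base, no adjacency computation and no auxiliary graph. We take an arbitrary side facet and put its normal in standard position. The fact that the facet has at least five vertices then forces everything we need, including that it is a simplex, which is a standing assumption in [D]. The bound follows by counting the vertices met by a path. Only basic facts about polytopes are used.

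Section 5 is not needed for the lower bound. It shows that the width equals $k+5$. It also shows that the hypotheses printed in [D] omit one inequality, (B) below, which the proof there needs and which cannot be dropped. Our theorem covers every drum to which the original argument applies. The existence results of [D] are unaffected.

**Credit.** The construction is from [D]. So are the ideas of working modulo sign changes and of singling out what we call poles and rim edges. The symmetry, and the cyclic pattern behind part (c) of our lemma, go back to [S] and [MSW]. Counting the new vertices along a path of simplices is a standard device in work on the Hirsch conjecture.

## 2. The drums and the theorem

Fix $k\ge1$. In the $(X,Y)$-plane choose points
$$a_1=(100,0),\quad a_2,\ \dots,\ a_k,\quad a_{k+1}=(75,75)$$
with increasing $Y$-coordinates. Write the line through $a_i$ and $a_{i+1}$ as $X+s_iY=u_i$. We assume
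$$0<s_1<\dots<s_k\quad\text{and}\quad u_k\le102, \tag{A}$$
$$s_1>\rho(u_k),\qquad\text{where }\ \rho(u)=\frac{u-98}{98-2u/3}. \tag{B}$$

Condition (A) restates the assumptions of [D, §3.2]. It gives $100=u_1<\dots<u_k$ and $s_k=(u_k-75)/75<1$. The function $\rho$ is positive and increasing on $[100,102]$, and $\rho(102)=2/15$. So (B) holds whenever $s_1>2/15$.

For example, take $a_{i+1}=(100-24t-t^2,\ 75t)$ with $t=i/k$. Then $s_i=\bigl(24+\frac{2i-1}{k}\bigr)/75$ and $u_k=101-1/k$, so both conditions hold for every $k$.

### The polygon

Let $P$ be the convex hull of the images of the $a_i$ under sign changes and the swap $a=(X,Y)\mapsto\bar a=(Y,X)$. Since $0<s_1<\dots<s_k<1$, it is an $8k$-gon. Its vertices in the first quadrant are, in order,
$$a_1,\ \dots,\ a_k,\ a_{k+1},\ \bar a_k,\ \dots,\ \bar a_1.$$
Give them the **labels** $k,\dots,1,0,-1,\dots,-k$, and extend the labels to be invariant under sign changes. Adjacent vertices have labels differing by 1. The four vertices on the axes are the **poles**; they have labels $\pm k$.

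For $(x,y)\neq0$, let $P(x,y)$ be the set of one or two vertices of $P$ that maximize $xX+yY$. The edges in the first quadrant have outer normals $(1,s_1),\dots,(1,s_k),(s_k,1),\dots,(s_1,1)$. Hence, for $x,y\ge0$:

- **(P1)** If $xy=0$, then $P(x,y)$ is a single pole. Also, $P(x,y)$ is the single pole $(0,100)$, of label $-k$, exactly when $x<s_1y$.
- **(P2)** If $y\le1$, all labels in $P(1,y)$ are nonnegative. If one of them is positive, then $y\le s_k$, so the maximum of $X+yY$ on $P$ is at most $u_k$.

### The drum

The drum $D_k\subset\mathbb R^5$ is the convex hull of the following points, where $v$ runs over the vertices of $P$. The fifth coordinate is omitted.

| top (fifth coordinate $+1$) | bottom (fifth coordinate $-1$) |
|:-:|:-:|
| $(v,0,0)$ | $(0,0,v)$ |
| $(0,0,\pm3,\pm3)$ | $(\pm3,\pm3,0,0)$ |
| $(\pm98,0,\pm1,0)$ | $(0,\pm1,\pm98,0)$ |
| $(0,\pm98,0,\pm1)$ | $(\pm1,0,0,\pm98)$ |

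The two columns span the 4-dimensional bases $D^+$ and $D^-$. The two copies of $P$ in the first row are the top and bottom **rims**. Rim vertices inherit their labels from $P$, and the other points have no label. We name two top points:
$$m=(0,0,3,3),\qquad p=(98,0,1,0).$$

Sign changes of the first four coordinates preserve $D_k$ and all labels. The orthogonal map
$$\tau(\xi_1,\xi_2,\xi_3,\xi_4,\xi_5)=(\xi_4,\xi_3,\xi_1,\xi_2,-\xi_5)$$
preserves $D_k$ and exchanges the bases. It turns a top label $\alpha$ into the bottom label $\alpha$, and a bottom label $\beta$ into the top label $-\beta$. Thus $\tau^2$ preserves each base and negates all labels.

All $16k+24$ listed points are vertices. The top rim points are vertices because projection to the first two coordinates sends the other top points into the interior of $P$. The points $m$ and $p$ are the unique top maximizers of the functionals $(0,0,1,1)$ and $(1,0,3,0)$. The rest follow by symmetry.

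> **Theorem.** Under (A) and (B), the 5-dimensional drum $D_k$, which has $16k+24$ vertices, has width at least $k+5$.

## 3. The side facets

We identify a face $F$ with its vertex set, and write $F^+$ and $F^-$ for its top and bottom parts.

For a nonzero linear functional $f$ on $\mathbb R^4$, the top maximizers and the bottom maximizers of $f$ together form a face. To see this, add a multiple of $\xi_5$ that makes the two maxima equal. Every side facet meets both bases, so it arises in this way, with $f$ given by the first four coordinates of its outer normal.

> **Lemma.** Let $F$ be a side facet.
>
> **(a)** $F$ has exactly five vertices.
>
> **(b)** $F$ meets each rim in a vertex or an edge. Each of $F^+$ and $F^-$ is a single pole, or contains a rim edge, or contains a vertex of label $0$.
>
> **(c)** Let $\alpha$ be any top label and $\beta$ any bottom label of $F$. If $|F^-|=1$, then $\beta=\pm k$ and $\alpha\beta\le0$. If $|F^+|=1$, then $\alpha=\pm k$ and $\alpha\beta\ge0$.

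**Proof.** The statement is invariant under sign changes. It is also invariant under $\tau$, which sends $(\alpha,\beta)$ to $(-\beta,\alpha)$ and so exchanges the two halves of (c).

Let $f=(x,y,z,w)$ define $F$. Applying $\tau$ if necessary, we make $z$ or $w$ a coordinate of largest absolute value. Applying $\tau^2$ and sign changes, we may then assume
$$z,w\ge0,\qquad \mu:=\max(z,w)\ge x\ge y\ge0. \tag{1}$$

*The bottom.* Some bottom pole has value $100\mu>0$, while every bottom vertex off the rim has value at most $99\mu$. So $F^-$ is the vertex or edge $P(z,w)$ of the bottom rim.

*The top.* Let $H$ be the maximum of $f$ on the top. Evaluating at $a_1$, $a_{k+1}$ and $m$ gives
$$H\ge100x,\qquad H\ge75(x+y)\ge150y,\qquad H\ge3(z+w)>0.$$
Hence $98y+w\le\frac{98}{150}H+\frac13H<H$, so no point $(0,\pm98,0,\pm1)$ lies in $F$. Also $98x<H$ and $z<H$. So among the points $(\pm98,0,\pm1,0)$ only $p$ can lie in $F$, and only if $z>0$.

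*The count.* Let $R$ be the set of top rim vertices of $F$. Let $M$ be the set of its vertices of the form $(0,0,\pm3,\pm3)$, and let $N=F\cap\{p\}$. Since $F$ is 4-dimensional,
$$5\le|F|=|R|+|N|+|M|+|F^-|. \tag{2}$$

If $zw>0$, then $|M|\le1$. If $zw=0$, then $|M|\le2$ and $F^-$ is a single pole by (P1). In both cases
$$|M|+|F^-|\le3.$$

So (2) shows that $R\ne\emptyset$. As $H>0$, this forces $x>0$, and we scale $f$ so that $x=1$. Then $R=P(1,y)$ is a vertex or an edge, and its labels are nonnegative by (P2). In each of the following cases the right side of (2) is at most 5, so every estimate in it is an equality.

*Case 1: $M=\emptyset$.* Here $|R|+|N|+|F^-|\le2+1+2$. So $R$ and $F^-$ are both rim edges.

*Case 2: $R$ has no positive label.* Then $R$ is a single vertex of label $0$, and $|R|+|N|+(|M|+|F^-|)\le1+1+3$. So either $F^-$ is a rim edge, or $|M|=2$ and $F^-$ is a single pole. Here $\alpha\beta=0$.

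*Case 3: $M\ne\emptyset$ and $R$ has a positive label.* Then $3(z+w)=H$, and $H\le u_k$ by (P2). Evaluating at $p$ gives $98+z\le H$. Therefore
$$z\le u_k-98,\qquad w=\tfrac13H-z\ \ge\ 98-\tfrac23H\ \ge\ 98-\tfrac23u_k>0.$$
By (B), $z<s_1w$. So $F^-$ is a single pole of label $-k$ by (P1), and $\alpha\beta\le0$. Now $|M|=2$ requires $z=0$, whereas $p\in F$ requires $z>0$. Hence $|R|+(|N|+|M|)+|F^-|\le2+2+1$, and $R$ is a rim edge.

In each case (a), (b) and the first half of (c) hold. The second half of (c) is vacuous, because $|F^+|\ge3$. ∎

## 4. Proof of the theorem

Let $D^+,F_0,\dots,F_\ell,D^-$ be a shortest path of adjacent facets, so that the width is $\ell+2$. By (a), each $F_t$ is a simplex, and each step from $F_t$ to $F_{t+1}$ exchanges one vertex. So $U=F_0\cup\dots\cup F_\ell$ satisfies
$$|U|\le\ell+5.$$
The ridges $F_0^+$ and $F_\ell^-$ account for eight vertices of $U$. We will find $k$ more.

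**Claim.** *The top labels in $U$ form an interval of integers, and so do the bottom labels.*

We treat the top; the bottom is the same. By (b), the top labels of each $F_t$ form an interval. So it suffices to show that consecutive side facets $F,G$ share a top label.

The ridge $F\cap G$ contains a top vertex, since otherwise it would lie in a third facet, $D^-$. So if $F^+$ is a single pole, that pole lies in $G$. If $F^+$ contains a rim edge, one of its ends lies in $G$, because only one vertex is exchanged. The same holds with $F$ and $G$ interchanged. In the remaining case, (b) says that both $F$ and $G$ have the top label $0$. This proves the claim.

By (c), $F_0^-$ and $F_\ell^+$ are single poles. Applying $\tau^2$ if necessary, assume that $F_0^-$ has label $-k$. There are two possibilities.

- *$F_\ell^+$ has label $-k$.* By (c), the top labels of $F_0$ are nonnegative. By the claim, $U$ contains top vertices with labels $-1,\dots,-k$. None of them lies in $F_0^+$.
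- *$F_\ell^+$ has label $+k$.* By (c), the bottom labels of $F_\ell$ are nonnegative. By the claim, $U$ contains bottom vertices with labels $-1,\dots,-k$. None of them lies in $F_\ell^-$.

Either way, $\ell+5\ge|U|\ge k+8$. So the width $\ell+2$ is at least $k+5$. ∎

## 5. Complements: the exact width and the role of (B)

One explicit path gives both complements. Put $s_0=0$.

> **Proposition.** Assume (A) only. If $1\le j\le k$, $s_{j-1}<\rho(u_j)$ and $\rho(u_k)<s_j$, then $D_k$ has width at most $k-j+6$.

**Proof.** Write $e_i=\{a_i,a_{i+1}\}$, and write a face as $[\text{top}\mid\text{bottom}]$. For $r\ge\rho(u_i)$ consider
$$f=(1,\ s_i,\ z,\ z/r),\qquad z=u_i-98\ge2. \tag{3}$$
This functional satisfies (1). The paragraphs *The bottom* and *The top* in Section 3 use only (1), so they apply to it.

Its bottom maximizers are therefore $P(r,1)$. On the top rim its maximum is $u_i$, attained on $e_i$. Moreover $f(p)=u_i$, and $f(m)=3z(1+1/r)\le u_i$ with equality exactly when $r=\rho(u_i)$. So its top maximizers are $e_i\cup\{p\}$, together with $m$ when $r=\rho(u_i)$.

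For $i\in\{j,k\}$ we have $s_{j-1}<\rho(u_i)<s_j$. Taking $r=\rho(u_i)$, and then $r=s_j,\dots,s_k,1/s_k$, gives the faces
$$A_i=[e_i,p,m\mid\bar a_j],\qquad B_i(e)=[e_i,p\mid e]\quad\text{for } e=\bar e_j,\dots,\bar e_k,e_k.$$
The triangle $e_i\cup\{p\}$ lies in $\xi_4=0$, while $m$ and the direction of $e$ have nonzero fourth coordinate. So each of these faces has five affinely independent vertices and is a facet. Applying $\tau$ gives the facets
$$\tau B_k(\bar e_j)=[e_j\mid e_k,\tau p],\qquad \tau A_k=[a_j\mid e_k,\tau p,\tau m].$$
In the sequence
$$D^+,\ A_j,\ B_j(\bar e_j),\ \dots,\ B_j(\bar e_k),\ B_j(e_k),\ \tau B_k(\bar e_j),\ \tau A_k,\ D^-,$$
consecutive facets share four vertices of a simplex, so they are adjacent. The sequence has $k-j+6$ steps. ∎

For $j=1$ the hypothesis of the proposition is exactly (B). Together with the theorem, this gives:

> **Corollary.** Under (A) and (B), the width of $D_k$ is exactly $k+5$.

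**The original proof uses (B).** The computation of the facet-vertex map in [D, §3.6] asserts that the side facet containing $C_k=e_k\cup\{p,m\}$ has the single bottom vertex $(0,0,0,100)$. By (3) with $i=k$ and $r=\rho(u_k)$, the bottom of that facet is $P(\rho(u_k),1)$. By (P1), the assertion is therefore equivalent to (B).

**Condition (B) cannot be dropped.** Take $k=2$ and $a_2=(99,\,25/3)$. Then
$$s_1=\tfrac3{25},\qquad s_2=\tfrac9{25},\qquad u_1=100,\qquad u_2=102,$$
so all the assumptions of [D, §3.2] hold. But $s_1<\rho(u_2)=\frac2{15}<s_2$. The proposition with $j=2$ shows that the width is at most $6$, whereas $k+5=7$.

This example also satisfies the standing assumption of [D] that side facets are simplices. Indeed, (B) was used only in Case 3. By the count (2), a side facet with more than five vertices would have $R=e_i$, $p\in F$ and $|M|+|F^-|=3$. This forces $z/w=\rho(u_i)$ and $|M|=1$, so $P(\rho(u_i),1)$ would be an edge. That is impossible, because $\rho(u_1)=\frac3{47}$ and $\rho(u_2)=\frac2{15}$ are less than 1 and differ from $s_1$ and $s_2$.
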